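\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}

\newcommand{\Cantor}{{\{0,1\}^{\mathbb N}}}
\newcommand{\uint}{{[0,1]}}
\newcommand{\N}{\mathbb N}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\leqW}{\leq_{\mathrm W}}
\newcommand{\nleqW}{\nleq_{\mathrm W}}
\newcommand{\leW}{<_{\mathrm W}}
\newcommand{\equivW}{\equiv_{\mathrm W}}
\newcommand{\ivt}{\mathrm{IVT}}
\newcommand{\llpo}{\mathrm{LLPO}}
\newcommand{\rDiv}{\mathrm{rDiv}}
\newcommand{\aouc}{\mathrm{AoUC}}
\newcommand{\XC}{\mathrm{XC}}
\newcommand{\IC}{\mathrm{IC}}
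\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\blank}{\mathord{?}}
\newcommand{\Try}{\textsc{Try}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\II}{\mathsf{I}}

\title{The intermediate value theorem -- how deeply must it be nested?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding a zero of a continuous function that changes sign is not a computable task. An algorithm may need to do so many times, with each function depending on the zeros found before. We determine, in terms of Weihrauch reducibility, how much of this dependence is necessary.

The nesting depth of the intermediate value theorem is exactly three. Any finite number of consecutive uses can be replaced by one round of concurrent uses, followed by one round of robust divisions and one finite choice. Two rounds do not suffice, even if both may use convex choice in arbitrarily high dimension. The lower bound strengthens the one-round separations of Kihara and Pauly for robust division and for convex choice. We also show that rounds of $\llpo$, robust division and the intermediate value theorem can be combined into exactly nine Weihrauch degrees.

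As an application, convex minimization, convex-concave saddle points and fixed points of nonexpansive maps have nesting depth three in every finite dimension.
\end{abstract}

\section{Introduction}

A continuous function that is negative at $0$ and positive at $1$ has a zero, and bisection appears to find it. The difficulty is that we cannot determine the sign of a value that might be exactly $0$. If the function does not vanish on any interval, we can avoid this by testing two points instead of one. If it does vanish on an interval, it has a rational zero. So a computable function always has a computable zero, but no algorithm finds one in all cases. We write $\ivt$ for this task.

Now suppose that a computation uses $\ivt$ repeatedly. It finds a zero, builds a new function from it, finds a zero of that function, and so on. We would like to group these calls into few \emph{rounds}, where the calls within a round do not depend on each other's answers. The number of calls per round may be large, but it has to be finite. Is there a number of rounds that is always enough?

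Two questions of this kind were raised at a Dagstuhl meeting in 2015. The first concerned \emph{robust division} $\rDiv$, the task of solving $bx=a$ in $\uint$ when $0\leq a\leq b$. This is the intermediate value theorem for affine functions. \textsc{Kihara} and \textsc{Pauly} \cite{kp16} showed that one round of robust divisions is not enough, but that two rounds are. The second question concerned $\ivt$ itself. The same authors proved in \cite{kp19} that one round is not enough, even with the stronger principle of convex choice in any finite dimension. The survey \cite{update} collects the few natural principles known to become closed under composition only after several rounds, and $\ivt$ is not among them. To our knowledge, it was not known whether two rounds of $\ivt$ suffice, nor whether any fixed number does.

We answer both questions. In the following, $f^*$ is one round of calls to $f$, and $f^\diamond$ allows any finite number of consecutive calls. Products $\star$ are executed from right to left, and $\XC_*$ is convex choice with the dimension as part of the input.

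\begin{theorem}\label{theo:main}
The intermediate value theorem has nesting depth exactly three. More precisely:
\begin{enumerate}
\item $\ivt^\diamond\equivW\llpo^*\star\rDiv^*\star\ivt^*\equivW\ivt^*\star\ivt^*\star\ivt^*$.
\item $\llpo\star\rDiv\star\ivt\nleqW\XC_*\star\XC_*$.
\end{enumerate}
\end{theorem}

Thus all calls that need the full intermediate value theorem can be made at the start, concurrently. After that, robust division and a finite choice are enough.

The obvious approach to the upper bound fails. For robust division, each call has just two relevant cases, and \cite{kp16} prepares a candidate for every combination of cases and then selects a correct one. For $\ivt$ there are infinitely many cases, one for each rational that might be a zero, and an output that has been started cannot be retracted. We keep the final selection from \cite{kp16}, but obtain the candidates differently. We arrange that a candidate which turns out to be wrong reveals, by the way it fails, at most two candidates to try next.

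The separations in \cite{kp16,kp19} are proved by diagonalizations using the recursion theorem. Our lower bound uses only that the computable points of a co-c.e.\ compact convex set are dense in it. It has both earlier separations as immediate consequences (Corollary \ref{corr:oneround}). It also lets us determine all degrees that can be built from rounds of $\llpo$, $\rDiv$ and $\ivt$ (Section \ref{sec:mixing}). Applications to convex problems follow in Section \ref{sec:convex}.

\section{Background}

\subsection*{Weihrauch reducibility}
We refer to \cite{survey} for represented spaces and Weihrauch degrees. A \emph{problem} is a partial multivalued function between represented spaces. We have $f\leqW g$ if there are computable maps $H,K$ with the following property. For every name $p$ of an instance of $f$, $H(p)$ names an instance of $g$, and for every name $q$ of a solution to the latter, $K(p,q)$ names a solution to the former.

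The problem $f^k$ consists of $k$ independent instances of $f$, and in $f^*$ the number $k$ is part of the input. The compositional product $\star$ is associative and monotone \cite{algebra}. We use it through its usual description: $h\leqW g_r\star\dots\star g_1$ iff some algorithm solves $h$ by calling $g_1,\dots,g_r$ in this order. Each query, and finally the output, is computed from the input and the earlier answers, and the algorithm has to work for all correct answers. We write $f^{(r)}$ for the compositional product of $r$ copies of $f$.

Similarly, $h\leqW f^\diamond$ iff some algorithm solves $h$ with finitely many consecutive calls to $f$, where it announces before each step whether it will make another call or produce the output \cite{hj,np}. The degree $f^\diamond$ is closed under $\star$; see also \cite{westrick}.

\begin{definition}
The \emph{nesting depth} of $f$ is the least $d\geq1$ with $(f^*)^{(d)}\equivW f^\diamond$, if there is one.
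\end{definition}

\subsection*{Choice principles}
For a binary string $\sigma$, let $[\sigma]\subseteq\Cantor$ be the set of its infinite extensions. We write $\preceq$ for the prefix relation, and $x\res s$ for the prefix of length $s$, taken componentwise for tuples. A closed subset of $\Cantor$ is named by an enumeration of cylinders $[\sigma]$ exhausting its complement. It is \emph{co-c.e.} if it has a computable name. Closed subsets of $\uint^k$ are treated in the same way, using rational open balls.

By a \emph{choice problem} we mean the task of finding a point in a closed set $A\subseteq\Cantor$, given a name of $A$ and the promise that $A$ belongs to a fixed family of non-empty sets. We identify $(\Cantor)^k$ with $\Cantor$ by interleaving.

\emph{All-or-unique choice} $\aouc$ is the choice problem for the family consisting of $\Cantor$ and the singletons. A query \emph{collapses} when it excludes a cylinder for the first time. From then on, its unique point can be computed. Conversely, suppose that a process either stays silent forever or at some time starts to write a complete element of $\Cantor$. Then $\aouc$ gives us a point that equals this element whenever there is one.

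\emph{Finite choice} $\C_m$ asks for one of $m$ options, given an enumeration of the wrong ones and the promise that one is right. We identify $\llpo$ with $\C_2$. \emph{Convex choice} $\XC_k$ asks for a point in a non-empty closed convex subset of $\uint^k$ \cite{lrp}, and $\XC_*$ takes $k$ as a further input. Since products of convex sets are convex, $(\XC_*)^*\equivW\XC_*$.

\begin{fact}\label{fact}\
\begin{enumerate}
\item $\ivt\equivW\XC_1$ \cite{bg}, and $\rDiv\equivW\aouc$ \cite{kp16}.
\item $\llpo\leqW\rDiv\leqW\ivt$ and $\rDiv\nleqW\llpo^*$. Moreover, $\C_m\leqW\llpo^{m-1}$ uniformly in $m$ \cite{nash}.
\item $\llpo^*\star\llpo^*\equivW\llpo^*$ \cite{lrp}.
\item $\rDiv^*\star\llpo^*\equivW\rDiv^*$ and $\rDiv^*\star\rDiv^*\equivW\llpo^*\star\rDiv^*$ \cite{kp16}.
\end{enumerate}
\end{fact}

\section{Interval choice}

It is convenient to move the intermediate value theorem to Cantor space, where points are their own names. We order $\Cantor$ and each $\{0,1\}^s$ lexicographically, and call the order-convex subsets \emph{intervals}. Let $\IC$ be the choice problem for non-empty closed intervals in $\Cantor$. The next proposition is the Weihrauch counterpart to the characterization of $\ivt$ by convex trees in \cite{bikn}.

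\begin{proposition}\label{prop:ic}
$\ivt\equivW\IC$.
\end{proposition}
\begin{proof}
The preimage of an interval under binary evaluation $\Cantor\to\uint$ is an interval, so $\XC_1\leqW\IC$.

For the converse, let $\gamma$ be the increasing map from $\Cantor$ onto the middle-thirds set, and let $K_\sigma$ be the convex hull of $\gamma([\sigma])$. From a name of an interval $[x,y]\subseteq\Cantor$ we can compute a name of $[\gamma(x),\gamma(y)]$. Given $z$ in the latter, we compute $v\in\Cantor$ digit by digit. Having written $\sigma$, we wait until we can verify $z<\min K_{\sigma1}$ or $z>\max K_{\sigma0}$, and append $0$ or $1$ respectively. If $v<x$, then $\sigma0\preceq v$ and $\sigma1\preceq x$ for some $\sigma$, so $z<\min K_{\sigma1}\leq\gamma(x)$, a contradiction. The case $v>y$ is symmetric.
\end{proof}

One special case of $\IC$ will be particularly useful. An instance of $\Ext$ is a tape on which binary digits are written from left to right. There may be finitely or infinitely many, and we are never told that the writing has stopped. A solution is any element of $\Cantor$ extending the contents of the tape. Clearly $\aouc\leqW\Ext\leqW\IC$.

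We will have to simulate algorithms on answers that may be wrong. The following lemma turns whatever they produce into a legitimate query.

\begin{lemma}\label{lem:total}
From any enumeration of cylinders we can compute non-empty intervals $J_s\subseteq\{0,1\}^s$, $s\in\N$, such that:
\begin{enumerate}
\item $J_s$ depends only on the first $s$ steps of the enumeration, and every member of $J_{s+1}$ extends a member of $J_s$.
\item If the enumeration names a non-empty interval $A$, then $A=\{x\mid\forall s\ x\res s\in J_s\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J_0$ consist of the empty string. Let $P$ be the interval of all one-digit extensions of members of $J_s$. Let $P'\subseteq P$ consist of those that do not extend any $\sigma$ for which $[\sigma]$ is enumerated within $s+1$ steps. If $P'\neq\emptyset$, let $J_{s+1}$ be the least interval containing $P'$. Otherwise let $J_{s+1}=P$.

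In the situation of (2), induction shows that $J_s$ contains $x\res s$ for every $x\in A$. Now let $x$ lie to the left of $A$, say. For some $l$, the compact set $\{y\mid y\res l\leq x\res l\}$ is disjoint from $A$, and so it is covered by finitely many enumerated cylinders. Hence $x\res s\notin J_s$ for large $s$.
\end{proof}

As for robust division in \cite{kp16}, compactness lets us fix the number of calls in advance.

\begin{lemma}\label{lem:bound}
Suppose that an algorithm makes finitely many calls to choice problems on every run with correct answers. Then a bound on the number of calls can be computed from the input.
\end{lemma}
\begin{proof}
Let $R_n$ be the set of sequences $(x_1,x_2,\dots)\in(\Cantor)^\N$ such that $x_1,\dots,x_n$ are correct answers to the first $n$ calls, and the algorithm then makes another call. A sequence lies outside $R_n$ iff the simulation of the algorithm on it excludes some $x_i$ with $i\leq n$ from the $i$-th query, or announces the output after at most $n$ calls. So $R_n$ is closed, with a name computable from the input. The $R_n$ decrease and have empty intersection. By compactness some $R_n$ is empty, and we can search for such an $n$.
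\end{proof}

\section{Sequential versus concurrent uses of $\ivt$}

\subsection*{Two rounds are not enough}

\begin{definition}
A choice problem is \emph{tame} if the computable points are dense in each of its co-c.e.\ instances.
\end{definition}

\begin{lemma}\label{lem:tame}
$\XC_*$ is reducible to a tame choice problem.
\end{lemma}
\begin{proof}
It is well known that a non-empty co-c.e.\ convex set $K\subseteq\uint^k$ contains a computable point. Indeed, its projection to the first coordinate either contains a rational or is a computable singleton. We fix the first coordinate accordingly and continue with the resulting slice.

Let $\beta_k:\Cantor\to\uint^k$ evaluate $k$ interleaved binary expansions. Then $\XC_*$ reduces to choice for the sets $\beta_k^{-1}(K)$, where $k\geq1$ and $K$ is non-empty, closed and convex. Suppose that such a set is co-c.e.\ and meets $[\sigma]$. As $\beta_k([\sigma])$ is a closed rational box, $K\cap\beta_k([\sigma])$ is non-empty, convex and co-c.e. It therefore contains a computable point. This point has a preimage in $[\sigma]$, and all of its preimages are computable.
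\end{proof}

We now define a family of test problems. Fix an infinite decidable binary tree $\mathcal F$ without a computable path, and let $\eta_t$ be its leftmost node of length $t$.

\begin{definition}\label{def:q}
Let $\mathcal Y$ be an infinite decidable binary tree with set of paths $Y$. Let $\tau_0,\tau_1,\dots$ list the nodes of $\mathcal Y$ by length, and lexicographically within each length. Define $Q_{\mathcal Y}:\Cantor\mto\Cantor\times\Cantor$ by letting $(x,y)\in Q_{\mathcal Y}(p)$ iff the following two conditions hold:
\begin{enumerate}
\item If $p$ has infinitely many $1$s, then $y\in Y$.
\item If $p$ has exactly $j$ many $1$s and $x$ is computable, then $\tau_j\preceq y$.
\end{enumerate}
\end{definition}

Only the first item of the next proposition is needed for Theorem \ref{theo:main}. The others are used in Section \ref{sec:mixing}.

\begin{proposition}\label{prop:qupper}\
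\begin{enumerate}
\item If $0^\N\in Y$, then $Q_{\mathcal Y}\leqW\llpo\star\rDiv\star\ivt$.
\item If every level of $\mathcal Y$ is an interval, then $Q_{\mathcal Y}\leqW\ivt\star\ivt$.
\item If $\mathcal Y$ is the full binary tree, then $Q_{\mathcal Y}\leqW\rDiv\star\ivt$.
\item If $\mathcal Y=\{0^l,1^l\mid l\in\N\}$, then $Q_{\mathcal Y}\leqW\llpo\star\ivt$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first call goes to $\Ext$. We read $p$, and whenever $p(t)=1$ we append $\eta_t$ to the tape. Let $\sigma_t$ be the contents of the tape just before $p(t)$ is read, and let $x$ be the answer. We raise an \emph{alarm} at the first $t$, if any, such that the $t$ digits of $x$ following $\sigma_t$ do not form a node of $\mathcal F$.

If there is an alarm at $t$, then $p$ has no $1$ at any position $t'\geq t$. For the first such $t'$ would give $\sigma_t\eta_{t'}\preceq x$, whereas $\eta_{t'}\res t\in\mathcal F$. So an alarm tells us the total number $j$ of $1$s in $p$. Conversely, if $p$ has finitely many $1$s and $x$ is computable, then there is an alarm. This is because $\sigma_t$ is eventually constant and $\mathcal F$ has no computable path.

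Let $Y_i$ be the union of the cylinders $[\tau]$ with $\tau\in\mathcal Y$ and $|\tau|=|\tau_i|$. Then $\bigcap_iY_i=Y$, and $[\tau_j]\subseteq Y_i$ for $i\leq j$. Put $E=[\tau_j]$ if there is an alarm, and
\[E=\bigcap\{Y_i\mid p\text{ has at least $i$ many $1$s}\}\]
otherwise. A name of $E$ is computable from $p$ and $x$: we exclude the complement of $Y_i$ on seeing the $i$-th $1$, and the complement of $[\tau_j]$ on an alarm. Every $y\in E$ satisfies $(x,y)\in Q_{\mathcal Y}(p)$, so it remains to find a point of $E$.

In case (2), $E$ is a non-empty interval. In case (4), it contains $0^\N$ or $1^\N$, and $\llpo$ selects one that it contains. In the other two cases we use $\aouc$ to obtain a point $v$ which equals $\tau_j0^\N$ if there is an alarm. In case (3) we have $v\in E$. In case (1), $E$ contains $v$ or $0^\N$, and we again use $\llpo$.
\end{proof}

The next lemma is the core of the lower bound. It says that if the first of two rounds is tame, then a single query of the second round has to cover all of $Y$.

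\begin{lemma}\label{lem:cover}
Let $f$ be a tame choice problem, and let $g$ be a choice problem all of whose co-c.e.\ instances contain a computable point. Suppose that the restriction of $Q_{\mathcal Y}$ to some cylinder $[\rho]$ is reducible to $g\star f$. Then $Y$ is the image of a co-c.e.\ instance of $g$ under a computable map.
\end{lemma}
\begin{proof}
On input $p\in[\rho]$, the reduction asks a query $B(p)$ to $f$. Given $w\in B(p)$, it asks a query $D(p,w)$ to $g$. Given $u\in D(p,w)$, it outputs a pair $(\xi(p,w,u),\varphi(p,w,u))\in Q_{\mathcal Y}(p)$. Let $B_t(p)$ and $D_t(p,w)$ be the clopen sets of points not excluded within $t$ steps, and let $\varphi_t(p,w,u)$ be the finite string written within $t$ steps. These are defined for all $w$ and $u$, and depend only on the first $t$ digits of their arguments.

\begin{claim}
Let $q\in[\rho]$ have exactly $j$ many $1$s. Then for all sufficiently large $t$,
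\begin{equation}\label{eq:hold}
\forall w\in B_t(q)\ \ \exists u\in D_j(q,w)\quad\tau_j\preceq\varphi_t(q,w,u).
\end{equation}
\end{claim}

To prove the claim, let $W$ be the set of $w\in B(q)$ such that $\tau_j\preceq\varphi(q,w,u)$ for some $u\in D(q,w)$. The set of pairs $(w,u)$ with $w\in B(q)$ and $u\in D(q,w)$ is compact, and $\varphi(q,\cdot,\cdot)$ is continuous on it. So $W$ is the projection of a compact set, and hence closed.

Note that $q$ is computable. If $w\in B(q)$ is computable, then $D(q,w)$ contains a computable point $u$. Then $\xi(q,w,u)$ is computable, and so $\tau_j\preceq\varphi(q,w,u)$. Thus $W$ contains all computable points of $B(q)$. As $f$ is tame, $W=B(q)$.

It follows that the clopen sets
\[U_t=\{w\mid\exists u\in D_j(q,w)\ \ \tau_j\preceq\varphi_t(q,w,u)\},\]
which increase with $t$, cover $B(q)$. By compactness $B_t(q)\subseteq U_t$ for all large $t$. This proves the claim.

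Let $j_0$ be the number of $1$s in $\rho$, and put $\rho_{j_0}=\rho$. Given $\rho_j$ with exactly $j$ many $1$s, let $q_j=\rho_j0^\N$. Search for $t_j\geq\max\{j,|\rho_j|\}$ such that the decidable condition \eqref{eq:hold} holds for $q_j$ and $t_j$. Then put $\rho_{j+1}=(q_j\res t_j)1$. The limit $p$ of the $\rho_j$ is computable, has infinitely many $1$s, and agrees with $q_j$ on the first $t_j$ digits.

Pick a computable $w\in B(p)$. Then $D=D(p,w)$ is a co-c.e.\ instance of $g$, and the computable map $\varphi(p,w,\cdot)$ sends $D$ into $Y$. We show that it is onto. For each $j\geq j_0$ we have $w\in B_{t_j}(p)=B_{t_j}(q_j)$. So \eqref{eq:hold} provides $u_j\in D_j(p,w)$ with $\tau_j\preceq\varphi_{t_j}(p,w,u_j)$. Given $y\in Y$, there are infinitely many $j$ with $\tau_j\preceq y$. Let $u$ be the limit of a convergent subsequence of the corresponding $u_j$. Then $u\in D$. For fixed $t$ and large $j$ in this subsequence, $\varphi_t(p,w,u)=\varphi_t(p,w,u_j)$ is a prefix of $\varphi_{t_j}(p,w,u_j)$, and it is shorter than $\tau_j$. So it is a prefix of $\tau_j$, and thus of $y$. Hence $\varphi(p,w,u)=y$.
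\end{proof}

\begin{theorem}\label{theo:lower}
If $f$ and $g$ are tame choice problems, then $\llpo\star\rDiv\star\ivt\nleqW g\star f$.
\end{theorem}
\begin{proof}
Let $\mathcal Y=\{0^l\mid l\in\N\}\cup\{1\eta\mid\eta\in\mathcal F\}$. If the reduction existed, Proposition \ref{prop:qupper}(1) would give $Q_{\mathcal Y}\leqW g\star f$. By Lemma \ref{lem:cover}, $Y=\psi(D)$ for a co-c.e.\ instance $D$ of $g$ and a computable $\psi$. The set $\{u\in D\mid\psi(u)\in[1]\}$ is non-empty and open in $D$, so it contains a computable point. Its image yields a computable path through $\mathcal F$, a contradiction.
\end{proof}

Together with Lemma \ref{lem:tame}, this proves Theorem \ref{theo:main}(2). The whole argument, including the choice of $\mathcal F$ and Definition \ref{def:q}, can be carried out relative to any oracle. So Theorem \ref{theo:main}(2) also holds for continuous reductions.

\begin{corollary}\label{corr:oneround}
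$\llpo\star\rDiv\nleqW\XC_*$.
\end{corollary}
\begin{proof}
Otherwise $\llpo\star\rDiv\star\ivt\leqW\XC_*\star\XC_*$.
\end{proof}

This contains both $\llpo\star\rDiv\nleqW\rDiv^k$ from \cite{kp16} and $\XC_1\star\rDiv\nleqW\XC_k$ from \cite{kp19}.

\subsection*{Three rounds are enough}

\begin{theorem}\label{theo:upper}
Let $n\geq1$, $M=2^n$ and $k=2^M-1$. Then, uniformly in $n$,
\[\IC^{(n)}\leqW\C_k\star\aouc^k\star\Ext^{2M}.\]
\end{theorem}

The proof is spread over the next three lemmas. Fix an algorithm making $n$ consecutive calls to $\IC$, and an input to it. Everything below is computable relative to this input, uniformly. Our task is to find a correct sequence of answers $x=(x_1,\dots,x_n)$, which we call a \emph{solution}.

The $i$-th query is computed from the input and $x_1,\dots,x_{i-1}$, and in $s$ steps at most $s$ digits of each answer are read. So Lemma \ref{lem:total} gives us a non-empty interval
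\[J_s(\sigma_1,\dots,\sigma_{i-1})\subseteq\{0,1\}^s\]
for all $s\in\N$, $1\leq i\leq n$ and $\sigma_1,\dots,\sigma_{i-1}\in\{0,1\}^s$. These intervals are \emph{monotone}: if $r\leq s$ and $\sigma\in J_s(\sigma_1,\dots,\sigma_{i-1})$, then $\sigma\res r\in J_r(\sigma_1\res r,\dots,\sigma_{i-1}\res r)$. Let
\[T_s=\{(\sigma_1,\dots,\sigma_n)\in(\{0,1\}^s)^n\mid\forall i\ \ \sigma_i\in J_s(\sigma_1,\dots,\sigma_{i-1})\}.\]
Then $x$ is a solution iff $x\res s\in T_s$ for all $s$.

\paragraph*{Guesses.}
For each call we can either guess an eventually zero answer, or hope that the answer is unique and try to compute it. Accordingly, a \emph{guess} is a tuple $a=(a_1,\dots,a_n)$ in which each $a_i$ is a finite binary string or the symbol $\blank$. Its \emph{size} $|a|$ is the largest length of a string in it, or $0$ if there is none. Its \emph{level} is
\[\lev(a)=\sum_{i\,:\,a_i=\blank}2^{n-i}\in\{0,\dots,M-1\}.\]

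The \emph{trace} of $a$ is a tuple $c(a)=(c_1,\dots,c_n)$ of finite or infinite strings, defined by recursion on $i$. Let $\lambda_i=\min_{l<i}|c_l|$, with $\lambda_1=\infty$. For finite $s\leq\lambda_i$, write $J^a_{i,s}=J_s(c_1\res s,\dots,c_{i-1}\res s)$.
\begin{itemize}
\item If $a_i$ is a string, then $c_i=a_i0^\N$.
\item If $a_i=\blank$, then $c_i$ is the union, over all finite $s\leq\lambda_i$, of the longest common prefix of the members of $J^a_{i,s}$. By monotonicity these prefixes form an increasing chain.
\end{itemize}
We put $\ell(a)=\min_i|c_i|$. The guess is \emph{refuted} if $c_i\res s\notin J^a_{i,s}$ for some $i$ with $a_i\neq\blank$ and some finite $s\leq\lambda_i$.

The digits of a trace can be computed one after the other, although we cannot tell whether more will come. Being refuted is semidecidable. The guess $(\blank,\dots,\blank)$ is never refuted.

\begin{lemma}\label{lem:guess}
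Let $a$ be an unrefuted guess and $s\in\N$.
\begin{enumerate}
\item If $\ell(a)\geq s$, then $c(a)\res s\in T_s$.
\item If $\ell(a)<s$, then there is an unrefuted guess $b$ with $\lev(b)<\lev(a)$ and $|b|\leq\max\{|a|,s\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $s\leq\lambda_i$ for all $i$, and need $c_i\res s\in J^a_{i,s}$. If $a_i$ is a string, this holds because $a$ is unrefuted. Otherwise $c_i\res s$ is a common prefix of the members of the non-empty set $J^a_{i,r}$ for some $r$ with $s\leq r\leq\lambda_i$, and monotonicity applies.

(2) Let $i$ be least with $|c_i|<s$. Then $a_i=\blank$ and $\lambda_i\geq s$. There is a finite $r_0$ with $s\leq r_0\leq\lambda_i$ such that $c_i$ is the longest common prefix of $J^a_{i,r}$ for all finite $r$ with $r_0\leq r\leq\lambda_i$. For these $r$, the interval $J^a_{i,r}$ has a member extending $c_i0$ and a member extending $c_i1$. It therefore contains $(c_i10^\N)\res r$. By monotonicity the same is true for $r<r_0$. Let
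\[b=(a_1,\dots,a_{i-1},c_i1,\blank,\dots,\blank).\]
The first $i-1$ components of the traces of $a$ and $b$ agree, so $b$ is not refuted at any of them. We have just seen that it is not refuted at the $i$-th, and it cannot be refuted later. Finally $|c_i1|\leq s$, and $\lev(b)<\lev(a)$ because $\sum_{l>i}2^{n-l}<2^{n-i}$.
\end{proof}

\paragraph*{Phases.}
We enumerate traces and refutations in stages $0,1,2,\dots$. For each $m<M$ we divide the stages into \emph{$m$-phases}. The $m$-phase number $0$ starts at stage $N_{m,0}=0$. If the $m$-phase number $j$ starts at stage $N_{m,j}$, then it is responsible for the finite non-empty set
\[G_{m,j}=\{a\mid\lev(a)\leq m\text{ and }|a|\leq N_{m,j}\}.\]
It ends at the first stage $t>N_{m,j}$ by which all members of $G_{m,j}$ have been seen to be refuted, and the next $m$-phase then starts at $N_{m,j+1}=t$. A phase that starts and never ends is called \emph{final}. So a phase that starts is final iff its set contains an unrefuted guess. In particular, the $(M-1)$-phase number $0$ is final.

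We cannot recognize a final phase. However, the size bound of a phase is its starting time, and this lets us narrow the final phase down to two possibilities.

\begin{lemma}\label{lem:lag}
Suppose that some unrefuted guess has level at most $m$ and size at most $N$. Let $j$ be the number of the last $m$-phase that starts at or before stage $N$. Then one of the $m$-phases $j$ and $j+1$ is final.
\end{lemma}
\begin{proof}
If phase $j$ ends, then $N_{m,j+1}>N$, and so $G_{m,j+1}$ contains the unrefuted guess.
\end{proof}

\paragraph*{The first round.}
For each $m<M$ we make two calls to $\Ext$, that is, we write on two tapes. Each $m$-phase appends to whatever the earlier $m$-phases have left on these tapes. Consider an $m$-phase with set $G$. It fixes codes of a common length for the members of $G$, and does the following for as long as it lasts.
\begin{itemize}
\item On the first tape, it appends the code of each member of $G$ that is seen to be refuted, once per member.
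\item On the second tape, it appends blocks numbered $0,1,2,\dots$ in this order, at most one per stage. Each block has $n$ digits for every $a\in G$. Block $r$ is appended as soon as every $a\in G$ has been seen to be refuted or has been seen to satisfy $\ell(a)>r$. If $\ell(a)>r$ has been seen, the digits for $a$ are $c_1(r),\dots,c_n(r)$, where $c=c(a)$. Otherwise they are zeros.
\end{itemize}

The oracle returns infinite extensions of all $2M$ tapes. From these we define a \emph{candidate} $x^{m,j}\in(\Cantor)^n$ for each $m$-phase $j$ that starts. Let $G=G_{m,j}$, and discard from the two answers for $m$ the prefixes that had been written before this phase started. Split the rest of the first answer into words of the code length. Let $a$ be the first member of $G$ whose code is not among the first $|G|-1$ words. Split the rest of the second answer into blocks of length $n|G|$, and let $x^{m,j}_1(r),\dots,x^{m,j}_n(r)$ be the digits for $a$ in block $r$.

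Once a phase has started, we can compute its entire candidate from the answers, whether or not the phase is final.

\begin{lemma}\label{lem:candidate}
Suppose that the $m$-phase $j$ is final and $x^{m,j}\res s\notin T_s$. Then some unrefuted guess has level less than $m$ and size at most $\max\{N_{m,j},s\}$. In particular, $m>0$.
\end{lemma}
\begin{proof}
As the phase is final, at most $|G|-1$ members of $G$ are refuted, and all their codes are written on the first tape. So the guess $a$ selected above is unrefuted.

Suppose that every unrefuted $b\in G$ had $\ell(b)\geq s$. Then the blocks $0,\dots,s-1$ would all be written on the second tape. Hence $x^{m,j}\res s=c(a)\res s$, which lies in $T_s$ by Lemma \ref{lem:guess}(1). So some unrefuted $b\in G$ has $\ell(b)<s$, and we apply Lemma \ref{lem:guess}(2) to $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:upper}]
After the first round we run $\Try(M-1,0)$, where $\Try(m,j)$ is the following procedure.
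\begin{enumerate}
\item Wait until the $m$-phase $j$ starts.
\item \emph{Emit} $x^{m,j}$, that is, start a process writing all of its digits.
\item If $m>0$, search for $s$ with $x^{m,j}\res s\notin T_s$.
\item If such an $s$ is found, let $j'$ be the number of the last $(m-1)$-phase that starts at or before stage $\max\{N_{m,j},s\}$. Run $\Try(m-1,j')$ and $\Try(m-1,j'+1)$ concurrently.
\end{enumerate}

We show by induction on $m$ that if $\Try(m,j)$ is run for a final phase, then some solution is emitted. If $x^{m,j}$ is a solution, we are done. Otherwise $m>0$ by Lemma \ref{lem:candidate}, and the search in step 3 succeeds. By Lemmas \ref{lem:candidate} and \ref{lem:lag}, one of the two procedures in step 4 is run for a final phase, and the induction hypothesis applies. Since the $(M-1)$-phase $0$ is final, our run emits a solution.

The possible invocations of $\Try$ form a binary tree with $M$ layers, and thus with $k=2^M-1$ nodes. Each node either stays silent forever or emits one complete point of $(\Cantor)^n$. In the second round we make one call to $\aouc$ for each node. This gives us $k$ points, which include all emitted points and hence a solution. Not being a solution is semidecidable. So in the third round $\C_k$ selects a solution among them.
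\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(1)]
By Proposition \ref{prop:ic}, $\ivt^\diamond\equivW\IC^\diamond$. Given an instance of the latter, we compute a bound $n\geq1$ on the number of calls by Lemma \ref{lem:bound}, pad shorter runs with trivial calls, and apply Theorem \ref{theo:upper}. With Fact \ref{fact} this gives
\[\ivt^\diamond\leqW\llpo^*\star\rDiv^*\star\Ext^*\leqW\llpo^*\star\rDiv^*\star\ivt^*\leqW(\ivt^*)^{(3)}\leqW\ivt^\diamond.\qedhere\]
\end{proof}

Since $\llpo$ and $\rDiv$ reduce to $\Ext$, this chain also shows that nested uses of the intermediate value theorem do no more than nested completions of partial sequences.

\begin{corollary}
$\ivt^\diamond\equivW\Ext^\diamond$.
\end{corollary}

\section{Mixing the three principles}\label{sec:mixing}

We can now describe everything that rounds of $\llpo$, $\rDiv$ and $\ivt$ can do. Abbreviate $\LL=\llpo^*$, $\RR=\rDiv^*$ and $\II=\ivt^*$, and write $\star$ as juxtaposition. Thus $\LL\RR\II\equivW\ivt^\diamond$.

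\begin{theorem}\label{theo:nine}
The semigroup of Weihrauch degrees generated by $\LL$, $\RR$ and $\II$ under $\star$ has exactly nine elements. They are ordered as follows, with $\LL\RR$ and $\II$ incomparable:
\[\LL\leW\RR\leW\left\{\begin{array}{c}\LL\RR\\ \II\end{array}\right\}\leW\II\RR\leW\LL\II\leW\RR\II\leW\II\II\leW\LL\RR\II.\]
\end{theorem}

We need two absorption laws. Their proofs are the arguments given for robust division in \cite[Section 4]{kp16}, applied to intervals.

\begin{lemma}\label{lem:absorb}
$\II\LL\equivW\II$ and $\II\RR\leqW\LL\II$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bound} we may fix the number of calls in the second round in advance. By Lemma \ref{lem:total}, a computation that stalls or uses wrong answers still yields legitimate queries to $\IC$.

For the first claim, a round of $\llpo$ has finitely many possible outcomes. We make its calls together with the second-round calls for all these outcomes, and then keep the answers that belong to the actual one.

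For the second claim, let the first round consist of $k$ calls to $\aouc$. For each $S\subseteq\{1,\dots,k\}$ we simulate the second round on the following answers. For $i\notin S$, the $i$-th answer is $0^\N$. For $i\in S$, we wait until the $i$-th query collapses and use its unique point. We make all the resulting calls, and the $k$ original ones, in a single round of $\IC$. For each $S$ we now have a complete list of answers. Its first part consists of the oracle's answers for $i\in S$ and of $0^\N$ for $i\notin S$, and its second part consists of the answers to the simulation for $S$. This list is correct if $S$ is the set of queries that collapse. Incorrectness of a list is semidecidable, so a finite choice selects a correct one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:nine}]
The non-strict inequalities follow from $\LL\leqW\RR\leqW\II$, Lemma \ref{lem:absorb} and Theorem \ref{theo:main}(1). No product exceeds $\LL\RR\II\equivW\ivt^\diamond$.

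We check that the nine degrees are closed under multiplication by a generator on the right. Multiplying by $\LL$ changes nothing, by Fact \ref{fact} and Lemma \ref{lem:absorb}. Multiplying by $\RR$ sends $\LL$, $\RR$ and $\LL\RR$ to $\LL\RR$. It sends $\II$ and $\II\RR$ to $\II\RR$, as $\II\RR\RR\equivW\II\LL\RR\equivW\II\RR$. It fixes $X\II$ for $X\in\{\LL,\RR,\II\}$, as $X\II\RR\leqW X\LL\II\equivW X\II$. Multiplying by $\II$ sends $\LL,\RR,\II$ to $\LL\II,\RR\II,\II\II$. The other six degrees are at least $\LL\RR$, and so it sends them to $\LL\RR\II$.

It remains to prove the separations. We have $\II\II\leW\LL\RR\II$ by Theorem \ref{theo:main}(2). For the next three we combine Proposition \ref{prop:qupper} with Lemma \ref{lem:cover}, where $f$ is a tame choice problem above $\II$.

\emph{$\II\II\nleqW\RR\II$.} Let $\mathcal Y$ consist of the strings $\tau$ with $\tau\geq\eta_{|\tau|}$. This is a tree whose levels are intervals, so $Q_{\mathcal Y}\leqW\II\II$. The least element of $Y$ is the leftmost path of $\mathcal F$, which is not computable. Now $\RR$ reduces to choice for finite products of all-or-unique sets. A co-c.e.\ set of this kind is a product of copies of $\Cantor$ and computable singletons. So if $Q_{\mathcal Y}\leqW\RR\II$, then $Y$ is the image of $\Cantor$ under a total computable map. But the least element of such an image is computable.

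\emph{$\RR\II\nleqW\LL\II$.} Let $\mathcal Y$ be the full tree, so that $Q_{\mathcal Y}\leqW\RR\II$. As $\LL$ reduces to choice for finite sets, $Q_{\mathcal Y}\leqW\LL\II$ would make $Y=\Cantor$ finite.

\emph{$\LL\II\nleqW\II\RR$.} Let $\mathcal Y=\{0^l,1^l\mid l\in\N\}$, so that $Q_{\mathcal Y}\leqW\LL\II$, and suppose that $Q_{\mathcal Y}\leqW\II\RR$. Take an input prefix that determines the number of calls to $\aouc$ in the first round. Among its extensions, choose a string $\rho$ on which as many of these queries as possible collapse. On inputs from $[\rho]$, the remaining queries never collapse, and so we can compute correct answers for the first round. Hence the restriction of $Q_{\mathcal Y}$ to $[\rho]$ reduces to $f$. Lemma \ref{lem:cover}, with choice for singletons as $g$, then says that $Y=\{0^\N,1^\N\}$ is a singleton.

Finally, $\LL\RR\nleqW\II$ by Corollary \ref{corr:oneround}. If $\II\leqW\LL\RR$, then $\II\II\leqW\LL\RR\LL\RR\equivW\LL\RR\leqW\II\RR$, contrary to what we have just shown. So $\LL\RR$ and $\II$ are incomparable, which places both strictly between $\RR$ and $\II\RR$. The inequality $\LL\leW\RR$ is part of Fact \ref{fact}.
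\end{proof}

In particular, the order of the rounds in Theorem \ref{theo:main}(1) matters. Of the six ways to arrange $\LL$, $\RR$ and $\II$, only $\LL\RR\II$ reaches $\ivt^\diamond$.

\section{Convex problems}\label{sec:convex}

The power of convex choice grows strictly with the dimension \cite{lrp}. Its nesting depth does not.

\begin{theorem}\label{theo:convex}
If $\ivt\leqW f\leqW\XC_*$, then $f^\diamond\equivW\llpo^*\star\rDiv^*\star\ivt^*$, and $f$ has nesting depth exactly three.
\end{theorem}
\begin{proof}
We can find a point of a convex set one coordinate at a time. We choose from the projection to the first coordinate, pass to the corresponding slice, and repeat. So $\XC_*\leqW\ivt^\diamond$, and hence $f^\diamond\equivW\ivt^\diamond$. By Theorem \ref{theo:main}(1), this degree is reducible to $(f^*)^{(3)}$. It is not reducible to $f^*\star f^*\leqW\XC_*\star\XC_*$, by Theorem \ref{theo:main}(2).
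\end{proof}

The connection between convex choice and the third of the following problems is due to \textsc{Neumann} \cite{neumann}.

\begin{corollary}
Each of the following problems has nesting depth exactly three, both for every fixed $k\geq1$ and with $k$ as part of the input.
\begin{enumerate}
\item Find a minimizer of a continuous convex function on $\uint^k$.
\item Find a saddle point of a continuous convex-concave function on $\uint^k\times\uint^k$.
\item Find a fixed point of a self-map of $\uint^k$ that is nonexpansive for the Euclidean metric.
\end{enumerate}
Moreover, any finite number of consecutive calls to them can be replaced by one round of the one-dimensional intermediate value theorem, one round of robust divisions and one finite choice.
\end{corollary}
\begin{proof}
In each case the solutions form a non-empty closed convex set, a name of which is computable from the input. So the problems reduce to $\XC_*$.

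Conversely, an instance $A$ of $\XC_1$ can be presented as the intersection of a decreasing sequence of closed rational intervals $A_s\subseteq\uint$. Let $\pi_s$ be the nearest-point projection onto $A_s$. The convex function $h(x)=\sum_{s\geq0}2^{-s-1}|x-\pi_s(x)|$ has $A$ as its set of minimizers. The nonexpansive map $x\mapsto\sum_{s\geq0}2^{-s-1}\pi_s(x)$ has $A$ as its set of fixed points, since all $\pi_s$ that move a given $x\notin A$ move it towards $A$. For (1) and (2) we apply $h$ to the first coordinate and ignore the others. For (3) we apply the nonexpansive map to the first coordinate and fix the others. So $\ivt$ reduces to each problem, and Theorem \ref{theo:convex} applies.
\end{proof}

\end{document}
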